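\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{\bf A direct proof of the Hernandez--Leclerc theorems on $q$-characters of Kirillov--Reshetikhin modules}
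\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the geometric formula of Hernandez and Leclerc for the $q$-characters of Kirillov--Reshetikhin modules, in every untwisted type. One exact sequence reduces the formula to the Jordan decomposition of a nilpotent operator. The proof needs neither $T$-systems, nor cluster algebras, nor their categorification. We then deduce the $T$-system and the cluster algorithm of Hernandez and Leclerc, without distinguishing between Dynkin types.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Fix a complex simple Lie algebra $\g$ and a number $q\in\C^*$ of infinite order, and write $U_q(\hg)$ for the untwisted quantum affine algebra. The two main results of Hernandez and Leclerc in \cite{HL} describe the $q$-characters of its Kirillov--Reshetikhin modules. The first \cite[Theorem 3.1]{HL} produces them by an explicit sequence of cluster mutations. The second \cite[Theorem 4.8]{HL} expresses their coefficients as Euler characteristics of Grassmannians of submodules of certain quiver representations, the generic kernels. In this paper both theorems are proved again, in their full generality (Theorems~\ref{thm-alg} and~\ref{thm-geom}).

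In \cite{HL} the algorithm rests on the $T$-system, conjectured in \cite{KNS} and proved in \cite{N2,H}, and on an inspection of the mutations in types $A_2$, $B_2$, $G_2$. The geometric formula is deduced from the algorithm. For this, one computes $g$-vectors and shows that certain potentials are rigid, with finite-dimensional Jacobian algebras. One then applies the categorification of Derksen, Weyman and Zelevinsky \cite{DWZ}, and a theorem of Plamondon \cite{P}.

The formula has since been extended to all reachable simple modules by Kashiwara, Kim, Oh and Park \cite{KKOP}, the passage to Euler characteristics being again provided by \cite{DWZ}. Varagnolo and Vasserot \cite{VV} and Negu\c{t} \cite{Ne} have realized the modules themselves in critical $K$-theory. Bi \cite{B} has used $T$-systems to write the same $q$-characters as generalized minors. We know of no earlier proof of the Euler characteristic formula for all Kirillov--Reshetikhin modules which avoids the categorification of cluster algebras.

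Here the two theorems are proved in the opposite order. Let $K$ be a generic kernel and let $j$ be a node of the Dynkin diagram. Consider the submodules of $K$ whose components at the other nodes are prescribed. They correspond to the invariant graded subspaces of one nilpotent operator, and each Jordan block of this operator contributes a Kirillov--Reshetikhin character of rank one. An exact sequence (Proposition~\ref{prop-exact}) shows that the monomial in front of the product is the right one. So the generating series of the Euler characteristics satisfies the same rank one conditions as a $q$-character. It has a single dominant monomial, and this identifies it. The $T$-system follows by truncating the formula, and the algorithm by following the mutations down one column of the quiver. From the theory of quantum affine algebras we use only the general facts listed in \S\ref{ss-facts}.

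Several ideas are borrowed. The recognition of a $q$-character from its dominant monomials is due to Frenkel and Mukhin \cite{FM}. The closest precedent for our method is the work of Nakajima \cite{N1,N3} on standard modules in types $A$, $D$, $E$, where the rank one conditions are checked on graded quiver varieties by means of a three-term complex at each node. The version of this complex for symmetrizable Cartan matrices is that of Geiss, Leclerc and Schr\"oer \cite{GLS2}. Fujita and Murakami \cite{FuMu} studied the generic kernels homologically, and described them by a power of a loop, as we do. Proving the $T$-system by comparing dominant monomials is the method of \cite{N2,H}. Reading it as a sequence of exchange relations is the idea of \cite{HL}, after \cite{GLS1}. What we add is the rank one reduction for generic kernels of any length and type (Proposition~\ref{prop-adm}), and the resulting short route to both theorems.

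Section~\ref{s-def} fixes the notation and proves four preliminary lemmas on $q$-characters. The geometric formula is stated and proved in Section~\ref{s-geom}, and the algorithm in Section~\ref{s-alg}. No result of \cite{HL} is used in the proofs.

\section{Definitions and notation}\label{s-def}

\subsection{Quivers}

Let $(c_{jl})_{j,l\in I}$ be the Cartan matrix of $\g$, let $n=|I|$, and let $h^\vee$ be the dual Coxeter number. Let $d_j$ be the coprime positive integers for which $b_{jl}=d_jc_{jl}$ is symmetric. Each $d_j$ equals $1$ or $t:=\max_l d_l$. Write $j\sim l$ when $c_{jl}<0$. In this case $b_{jl}=-\max(d_j,d_l)$, so
\begin{equation}\label{eq-d}
d_{jl}:=b_{jl}+d_j+d_l=\min(d_j,d_l)>0 .
\end{equation}

Draw an arrow $(j,s)\to(l,s+b_{jl})$ in $I\times\Z$ whenever $b_{jl}\neq0$. It is \emph{vertical} if $l=j$ and \emph{oblique} otherwise. A \emph{column} is a maximal chain of vertical arrows. Since the Dynkin diagram is a tree, exactly two maps $\xi\colon I\to\Z/2\Z$ satisfy $\xi_l-\xi_j\equiv b_{jl}$ for all $j\sim l$. The two sets $\{(j,s)\mid s\equiv\xi_j\}$ are stable under arrows, and they are connected because some $d_j$ equals $1$. Let $\Gamma$ be one of these two components and $V$ its set of vertices.

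Put $\psi(j,s)=(j,s+d_j)$ and $W=\psi(V)$. Relabelling $\Gamma$ by $\psi$ gives a quiver $G$ on $W$, with arrows
\begin{equation}\label{eq-G}
(j,s)\to(j,s+2d_j),\qquad (j,s)\to(l,s-2d_j+d_{jl})\quad(l\sim j).
\end{equation}
The \emph{level} of $(j,s)\in W$ is $s$, and the level of $u\in V$ is that of $\psi(u)$. Let $W^{\le N}$ be the set of elements of $W$ of level at most $N$. A \emph{cut} is a set $\Omega$ with $W^{\le N-1}\subseteq\Omega\subseteq W^{\le N}$ for some $N$. Put $W^-=W^{\le0}$ and $V^-=\psi^{-1}(W^-)$, and let $G^-$ and $\Gamma^-$ be the corresponding full subquivers.

\subsection{Cluster algebras}\label{ss-cluster}

A seed is a quiver with a variable $x_w$ at each vertex $w$. Mutation at $w$ replaces $x_w$ by
\[
\Big(\prod_{w'\to w}x_{w'}+\prod_{w\to w''}x_{w''}\Big)\Big/x_w .
\]
It also adds an arrow $w'\to w''$ for each path $w'\to w\to w''$, reverses the arrows at $w$, and cancels the $2$-cycles.

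Let $Y_w$ $(w\in W)$ be indeterminates. For a cut $\Omega$ and $(j,s)\in W$, put
\[
z^\Omega_{j,s}=\prod_{a\ge0,\ (j,\,s+2ad_j)\in\Omega}Y_{j,\,s+2ad_j}.
\]
This equals $1$ if $(j,s)\notin\Omega$. The initial seed $\Sigma$ has quiver $G^-$ and variables $z^{W^-}_w$. We denote by $k_{i,r}$ the number of factors of $z^{W^-}_{i,r}$.

There are $tn$ vertices of $G^-$ of level greater than $-2t$. List them by weakly decreasing level, and replace each of them by the whole column of $G^-$ containing it, read downwards. The result is the sequence $\cS$ of \cite[\S2.2.3]{HL}, where the listed vertices appear as the successive labels of the columns. Let $\mu_\cS$ be the corresponding sequence of mutations.

\subsection{Quantum affine algebras}

\subsubsection{$q$-characters}\label{ss-facts}

The $q$-character $\chi_q$ of \cite{FR} is a ring homomorphism from the Grothendieck ring of finite-dimensional $U_q(\hg)$-modules of type $1$ to $\Z[Y_{j,\zeta}^{\pm1}\mid j\in I,\ \zeta\in\C^*]$. The coefficient of a monomial is the dimension of the corresponding $\ell$-weight space. A monomial $m$ is \emph{dominant} if it has no negative exponent. It is then the highest monomial of a simple module $L(m)$, which is a subquotient of the tensor product of the $L(Y_{j,\zeta})$ over the factors of $m$ \cite[\S12.2]{CP}. Put
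\[
A_{l,\zeta}=Y_{l,\zeta q^{-d_l}}Y_{l,\zeta q^{d_l}}\prod_{j\sim l}\ \prod_{0\le a<|c_{jl}|}Y^{-1}_{j,\,\zeta q^{-b_{jl}-(2a+1)d_j}} .
\]
These monomials are algebraically independent. For $(j,s)\in W$ we identify $Y_{j,s}$ with $Y_{j,q^s}$, and for $(l,p)\in V$ we set
\begin{equation}\label{eq-v}
v_{l,p}=A_{l,q^p}^{-1}=Y_{l,p-d_l}^{-1}Y_{l,p+d_l}^{-1}\prod_{j\sim l}\ \prod_{0\le a<|c_{jl}|}Y_{j,\,p-b_{jl}-(2a+1)d_j}.
\end{equation}
The other $A_{l,\zeta}$ involve none of the $Y_w$ $(w\in W)$.

The Kirillov--Reshetikhin modules are $W^{(i)}_{k,s}=L(Y_{i,s}Y_{i,s+2d_i}\cdots Y_{i,s+2(k-1)d_i})$. For $(i,r)\in V$ and $k\ge0$, put
\[
m^{(i)}_{k,r}=\prod_{a=1}^kY_{i,\,r-(2a-1)d_i},\qquad
\sigma^{(i)}_{k,r}=m^{(i)}_{k,r}\sum_{b=0}^k\ \prod_{0\le a<b}v_{i,\,r-2ad_i}.
\]
Thus $L(m^{(i)}_{k,r})=W^{(i)}_{k,\,r-(2k-1)d_i}$. We shall use the following standard facts.

\begin{itemize}
\item[(Q1)] The polynomial $\chi_q(L(m))$ lies in $m\,\Z[A_{l,\zeta}^{-1}]$ and contains $m$ with coefficient $1$. For every $j\in I$ it belongs to the ring
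\[
\RR_j=\Z\big[\,Y_{l,\zeta}^{\pm1}\ (l\ne j),\ \ Y_{j,\zeta}(1+A^{-1}_{j,\zeta q^{d_j}})\ \big|\ \zeta\in\C^*\big].
\]
See \cite{FR} and \cite[\S4, \S5]{FM}.
\item[(Q2)] The Drinfeld generators $x^-_{j,p}$ send the $\ell$-weight space of a monomial $m'$ into the sum of the $\ell$-weight spaces of the monomials $m'A_{j,\zeta}^{-1}$ \cite[\S3]{MY}.
\item[(Q3)] If $\g=\mathfrak{sl}_2$, then $\chi_q(L(m^{(i)}_{k,r}))=\sigma^{(i)}_{k,r}$ \cite{FR}.
\item[(Q4)] If $Y_{j,s}$ occurs in $\chi_q(L(Y_{i,r}))$, then $s\le r+th^\vee$ \cite[Corollary 6.14]{FM}.
\end{itemize}
The last one serves only to obtain the bound $h^\vee/2$ in Theorem~\ref{thm-alg}.

\subsubsection{Truncation}

We write $v^e=\prod_{u\in V}v_u^{e_u}$, where $e$ is a finitely supported family of nonnegative integers. The next lemma is the right-negativity argument of \cite{FM}.

\begin{Lem}\label{lem-trunc}
Let $\Omega$ be a cut and $m$ a monomial in the $Y_w$ $(w\in\Omega)$. If $e$ is supported on $\psi^{-1}(\Omega)$, then $mv^e$ involves only these variables. Otherwise some $Y_w$ with $w\notin\Omega$ has a negative exponent in $mv^e$.
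\end{Lem}

\begin{proof}
By \eqref{eq-d} and \eqref{eq-v}, $v_u$ is $Y_{\psi(u)}^{-1}$ times a monomial in variables of smaller level. This gives the first assertion. For the second, take $u$ of maximal level such that $e_u>0$ and $\psi(u)\notin\Omega$. No vertex in the support of $e$ has a greater level, so $Y_{\psi(u)}$ has exponent $-e_u$.
\end{proof}

For $m$ as in the lemma and $\Phi\in m\,\Z[[v_u]]$, let $\Phi|_\Omega$ be the sum of the terms of $\Phi$ involving only the $Y_w$ $(w\in\Omega)$. By the lemma, it is obtained by setting $v_u=0$ for $\psi(u)\notin\Omega$. So truncation is multiplicative, and it keeps all dominant terms. The \emph{truncated $q$-character} is $\chi_q^-=\chi_q|_{W^-}$.

\subsubsection{Dominant monomials}

Let $\Phi\in m\,\Z[[A_{l,\zeta}^{-1}]]$ be a formal series. A \emph{$j$-block} of $\Phi$ is the sum of its terms in one coset of the group generated by the $A_{j,\zeta}$ $(\zeta\in\C^*)$. We call $\Phi$ \emph{admissible} if, for every $j$, all its $j$-blocks belong to $\RR_j$. Each generator of $\RR_j$ is supported on a single coset. Hence a polynomial $\Phi$ lying in every $\RR_j$ is admissible.

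\begin{Lem}\label{lem-dom}
A nonzero admissible series contains a dominant monomial.
\end{Lem}

\begin{proof}
Choose a monomial $m'$ of $\Phi$ such that $m'/m$ has minimal degree in the $A_{l,\zeta}^{-1}$. Fix $j$, and consider the total degree in the variables $Y_{j,\zeta}$. Since $A_{j,\zeta}^{-1}$ has degree $-2$, the monomial $m'$ has maximal degree in its $j$-block. This block is a polynomial in the elements $Y_{j,\zeta}(1+A^{-1}_{j,\zeta q^{d_j}})$, with coefficients free of the $Y_{j,\zeta}$. Its part of maximal degree is therefore a polynomial in their leading terms $Y_{j,\zeta}$. So no $Y_{j,\zeta}$ has a negative exponent in $m'$.
\end{proof}

\begin{Lem}\label{lem-string}
We have $\sigma^{(j)}_{k,r}\in\RR_j$.
\end{Lem}

\begin{proof}
This is clear for $k\le1$. For $k\ge2$ we have
\[
\sigma^{(j)}_{k,r}=\sigma^{(j)}_{1,r}\,\sigma^{(j)}_{k-1,\,r-2d_j}-\big(Y_{j,r-d_j}Y_{j,r-3d_j}v_{j,r-2d_j}\big)\,\sigma^{(j)}_{k-2,\,r-4d_j},
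\]
and the monomial in brackets involves no $Y_{j,s}$.
\end{proof}

The following lemma is due to Nakajima \cite{N2} and Hernandez \cite[Theorem 4.1]{H}. We include a proof.

\begin{Lem}\label{lem-special}
For $m=m^{(i)}_{k,r}$, the only dominant monomial of $\chi_q(L(m))$ is $m$.
\end{Lem}

\begin{proof}
Let $\eta$ be a highest weight vector. Under the rank one quantum affine subalgebra at the node $j$, it generates a simple module. Indeed, a vector of this module killed by the $x^+_{j,p}$ is killed by all the $x^+_{l,p}$ for weight reasons, and so lies in $\C\eta$. This module is trivial for $j\ne i$, and is described by (Q3) for $j=i$. With (Q2), this shows that every $x^-_{j,p}\eta$ lies in the $\ell$-weight space of $mv_{i,r}$.

Now $L(m)$ is generated from $\eta$ by the $x^-_{j,p}$. By (Q2), every monomial other than $m$ is therefore $mv_{i,r}$ times a product of factors $A_{l,\zeta}^{-1}$. The factors not of the form $v_u$ do not affect the $Y_w$ $(w\in W)$. We conclude by Lemma~\ref{lem-trunc} with $\Omega=W^{\le r-d_i}$.
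\end{proof}

\section{The geometric character formula}\label{s-geom}

\subsection{Quivers with potentials}

Write $\eps$ for any vertical arrow of $\Gamma$, and $\alpha_{lj}$ for any oblique arrow from the node $j$ to the node $l$. Paths are composed from right to left, and $1_u$ is the trivial path at $u$. The potential of \cite{HL} is the sum of all the cycles $\eps^{|c_{jl}|}\alpha_{jl}\alpha_{lj}$. Its cyclic derivatives give the following relations, starting at each vertex $(j,s)$:
\begin{gather}
\eps^{|c_{lj}|}\alpha_{lj}+\alpha_{lj}\eps^{|c_{jl}|}=0\qquad(l\sim j),\label{R1}\\
\sum_{l\sim j}\ \sum_{0\le a<|c_{jl}|}\eps^{|c_{jl}|-1-a}\alpha_{jl}\alpha_{lj}\eps^a=0.\label{R2}
\end{gather}
Let $\hA$ be the quotient of the path algebra $\C\Gamma$ by these relations. The algebra $A$ of \cite{HL} is defined in the same way from the cycles contained in $\Gamma^-$. It is thus the quotient of $\hA$ by the ideal generated by the $1_u$ with $u\notin V^-$.

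\subsection{$F$-polynomials}

Let $M=\bigoplus_{u\in V}M_u$ be an $\hA$-module whose components $M_u$ are finite-dimensional. For $e$ of finite support, the submodules of dimension vector $e$ form a projective variety $\Gr_e(M)$. Put
\[
F_M=\sum_e\chi(\Gr_e(M))\,v^e ,
\]
where $\chi$ is the Euler characteristic (with compact supports, so that it is additive on constructible sets). We need two familiar properties.
\begin{itemize}
\item[(E1)] For a morphism $X\to B$ of complex varieties, the function $b\mapsto\chi(X_b)$ is constructible, and $\chi(X)=\sum_{c\in\Z}c\,\chi(\{b\mid\chi(X_b)=c\})$ \cite[Proposition 1]{M}.
\item[(E2)] We have $F_{M\oplus M'}=F_MF_{M'}$. Indeed, $\chi$ is unchanged by passing to the fixed points of the action of $\C^*$ which rescales $M'$, and these are the direct sums of a submodule of $M$ and a submodule of $M'$.
\end{itemize}

The \emph{string module} $E^{(j)}_{k,r}$ has a line at each vertex $(j,r-2ad_j)$ with $0\le a<k$, and is zero elsewhere. The vertical arrows between these lines act bijectively. It has $k+1$ submodules, and
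\begin{equation}\label{eq-string}
m^{(j)}_{k,r}\,F_{E^{(j)}_{k,r}}=\sigma^{(j)}_{k,r}.
\end{equation}

\subsection{Statement and example}

For $u\in V^-$, let $I_u$ be the injective $A$-module with components $(I_u)_{u'}=(1_uA1_{u'})^*$. A path $\pi$ acts on it by $(\pi x)(\pi')=x(\pi'\pi)$.

\begin{Thm}[{\cite[Theorem 4.8]{HL}}]\label{thm-geom}
Let $(i,r)\in V^-$ and $k\ge0$. The space $\Hom_A(I_{i,r},I_{i,r-kb_{ii}})$ is finite-dimensional, and all the elements of a dense open subset have the same kernel $K^{(i)}_{k,r}$. This kernel is finite-dimensional, and
\[
\chi_q^-\Big(W^{(i)}_{k,\ r-(2k-1)d_i}\Big)=\Big(\prod_{a=1}^kY_{i,\,r-(2a-1)d_i}\Big)\,F_{K^{(i)}_{k,r}} .
\]
\end{Thm}

\begin{remark}
By (E2), the formula extends to tensor products of Kirillov--Reshetikhin modules and direct sums of kernels. Proposition~\ref{prop-full} below is a version for the complete $q$-character, valid for every $(i,r)\in V$.
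\end{remark}

\begin{example}
Take $\g$ of type $B_2$, with $d_1=2$ and $d_2=1$. The module $K^{(1)}_{1,-5}$ is the chain of lines $(1,-3)\to(2,-5)\to(2,-3)\to(1,-5)$, see \cite[\S6.4]{HL}. Grouping its five submodules by their components at the node $1$, and then by those at the node $2$, we get
\begin{align*}
Y_{1,-7}\,F_{K^{(1)}_{1,-5}}
&=Y_{1,-7}+Y_{1,-3}^{-1}\,\sigma^{(2)}_{2,-3}+Y_{1,-1}^{-1}\\
&=\sigma^{(1)}_{1,-5}+Y_{2,-6}Y_{2,-2}^{-1}+Y_{2,-4}^{-1}Y_{2,-2}^{-1}\,\sigma^{(1)}_{1,-3}.
\end{align*}
The first expression lies in $\RR_2$ and the second in $\RR_1$. The proof below carries out this grouping in general.
\end{example}

\subsection{Proof of the theorem}

The case $k=0$ is trivial, the generic endomorphism being invertible once the first assertion is known. Fix $o=(i,r)\in V$ and $k\ge1$, and put $m=m^{(i)}_{k,r}$.

\subsubsection{The module $K$}

As in \cite{HL}, we use \eqref{R1} to move vertical arrows along a path.

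\begin{Lem}\label{lem-path}
Let $\pi$ be a path from $(j,s)$ to $o$ with $p$ oblique arrows. In $\hA$ it can be written in each of the following ways.
\begin{itemize}
\item[(i)] $\pi=\pm\eps^\kappa\beta_1\cdots\beta_p$, where each $\beta$ has the form $\alpha_{l'l}\eps^a$ with $0\le a<|c_{ll'}|$. In this case
$s-d_j\ge r-(2\kappa+1)d_i+p$.
\item[(ii)] $\pi=\pm\gamma_1\cdots\gamma_p\,\eps^\kappa$, where each $\gamma$ has the form $\eps^a\alpha_{l'l}$ with $0\le a<|c_{l'l}|$. In this case
$s+(2\kappa+1)d_j\ge r+d_i+p$.
\end{itemize}
\end{Lem}

\begin{proof}
Push the vertical arrows as far as possible to the left for (i), and to the right for (ii). If a factor $\beta$ goes from $(l,x)$ to $(l',x')$, then $x'\le x-b_{ll'}-2d_l$, that is, $x'-d_{l'}\le x-d_l-d_{ll'}$. For a factor $\gamma$ we have $x'\le x-b_{ll'}-2d_{l'}$, that is, $x'+d_{l'}\le x+d_l-d_{ll'}$. Add these inequalities along the path and use $d_{ll'}\ge1$.
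\end{proof}

Let $K_u$ be the space of linear forms on $1_o\hA1_u$ which vanish on all paths of the form $\eps^k\pi$. The rule $(\pi x)(\pi')=x(\pi'\pi)$ makes $K=\bigoplus_uK_u$ an $\hA$-module. Define $\lambda\colon K\to\C$ by $\lambda(x)=x(1_o)$ on $K_o$, and by zero on the other components. Then
\begin{equation}\label{eq-lambda}
x(\pi)=\lambda(\pi x)\qquad(x\in K_u,\ \pi\in1_o\hA1_u).
\end{equation}
Let $E\subseteq K$ be the submodule of forms vanishing on every path which contains an oblique arrow. All the terms of \eqref{R1} and \eqref{R2} contain such an arrow, so $E\cong E^{(i)}_{k,r}$.

\begin{Lem}\label{lem-K}
\begin{itemize}
\item[(a)] Each $K_{j,s}$ is finite-dimensional, and it is zero if $s-d_j<r-(2k-1)d_i$.
\item[(b)] Every nonzero submodule of $K$ has a nonzero component at $o$.
\item[(c)] A submodule of $K$ supported on vertices of level at most $r+d_i$ is contained in $E$.
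\end{itemize}
\end{Lem}

\begin{proof}
An element of $K_{j,s}$ is determined by its values on the paths of Lemma~\ref{lem-path}(i) with $\kappa<k$. For these, $0\le p\le s-d_j-r+(2k-1)d_i$, which gives (a). Assertion (b) follows from \eqref{eq-lambda}. For (c), let $x$ be an element of the submodule at $(j,s)$, and write a path $\pi$ with $p\ge1$ as in Lemma~\ref{lem-path}(ii). Then $\eps^\kappa x$ sits at a level greater than $r+d_i$. So it is zero, and $x(\pi)=0$.
\end{proof}

\subsubsection{An exact sequence}

Fix $j\in I$. For $(j,s)\in V$, put
\[
\tK_{j,s}=\bigoplus_{l\sim j}\ \bigoplus_{0\le a<|c_{jl}|}K_{l,\ s+b_{jl}+2ad_j},
\]
and write its elements as $y=(y_{l,a})$. Define $\out\colon K_{j,s}\to\tK_{j,s}$ and $\inn\colon\tK_{j,s}\to K_{j,s-2d_j}$ by
\[
\out(x)_{l,a}=\alpha_{lj}\eps^ax,\qquad \inn(y)=\sum_{l,a}\eps^{|c_{jl}|-1-a}\alpha_{jl}\,y_{l,a}.
\]
Define also $\eps\colon\tK_{j,s}\to\tK_{j,s+2d_j}$ by
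\[
(\eps y)_{l,a}=y_{l,a+1}\quad(a<|c_{jl}|-1),\qquad(\eps y)_{l,\,|c_{jl}|-1}=-\eps^{|c_{lj}|}y_{l,0}.
\]
By \eqref{R1} the maps $\inn$ and $\out$ commute with $\eps$, and by \eqref{R2} we have $\inn\circ\out=0$.

\begin{Prop}\label{prop-exact}
The following sequence is exact:
\[
0\longrightarrow E_{j,s}\longrightarrow K_{j,s}\xrightarrow{\ \out\ }\tK_{j,s}\xrightarrow{\ \inn\ }K_{j,s-2d_j}.
\]
\end{Prop}

\begin{proof}
Clearly $\out$ kills $E_{j,s}$. Conversely, if $\out(x)=0$, then $x$ vanishes on all the paths of Lemma~\ref{lem-path}(i) with $p\ge1$, so $x\in E$.

Let $Z_s\subseteq\tK_{j,s}$ be the kernel of $\inn$. The space $Z=\bigoplus_sZ_s$ is stable under $\eps$. Place $Z_s$ at the vertex $(j,s)$, and set $\alpha_{lj}y=y_{l,0}\in K$ for $y\in Z$. This makes $K\oplus Z$ a representation of $\Gamma$ containing $K$ as a subrepresentation. For $y\in Z$ we have
\[
\alpha_{lj}\eps^ay=y_{l,a}\quad(0\le a<|c_{jl}|),\qquad \alpha_{lj}\eps^{|c_{jl}|}y=-\eps^{|c_{lj}|}y_{l,0}.
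\]
So \eqref{R1} holds on $y$, and \eqref{R2} becomes $\inn(y)=0$. Hence $K\oplus Z$ is an $\hA$-module.

Extend $\lambda$ by zero on $Z$. Since $\eps$ preserves both summands, $\lambda\circ\eps^k=0$ on $K\oplus Z$. Given $y\in Z_s$, the rule $x(\pi)=\lambda(\pi y)$ therefore defines an element $x\in K_{j,s}$. By \eqref{eq-lambda},
\[
(\alpha_{lj}\eps^ax)(\pi)=\lambda(\pi\alpha_{lj}\eps^ay)=\lambda(\pi y_{l,a})=y_{l,a}(\pi).
\]
Thus $\out(x)=y$.
\end{proof}

\subsubsection{Reduction to rank one}

\begin{Prop}\label{prop-adm}
The series $mF_K$ is admissible.
\end{Prop}

\begin{proof}
A $j$-block of $mF_K$ is obtained by fixing the $e_{l,s}$ with $l\ne j$. Let $B$ be the variety of families $U=(U_{l,s})_{l\ne j}$ of subspaces $U_{l,s}\subseteq K_{l,s}$ with these dimensions. It is a finite product of Grassmannians. For $e$ extending the fixed dimensions, let $\Gr_e(K)_U$ be the fibre over $U$ of the forgetful map $\Gr_e(K)\to B$. Put
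\[
\Phi_U=m\sum_e\chi(\Gr_e(K)_U)\,v^e .
\]
We shall show that $\Phi_U\in\RR_j$, and that the $e$ with $\Gr_e(K)_U\ne\emptyset$ lie in a finite set independent of $U$. By (E1), the block is then a finite $\Z$-linear combination of the $\Phi_U$, and so it belongs to $\RR_j$.

We may assume that $U$ comes from some submodule of $K$, since otherwise $\Phi_U=0$. Let $\tU_{j,s}\subseteq\tK_{j,s}$ be the direct sum of the spaces $U_{l,\,s+b_{jl}+2ad_j}$. Define subspaces of $K_{j,s}$ by
\[
P_s=\inn(\tU_{j,s+2d_j}),\qquad Q_s=\out^{-1}(\tU_{j,s}).
\]
The spaces $P=\bigoplus_sP_s$ and $Q=\bigoplus_sQ_s$ are stable under $\eps$. A graded $\eps$-stable subspace $X\subseteq\bigoplus_sK_{j,s}$ completes $U$ to a submodule exactly when $P\subseteq X\subseteq Q$. Indeed, the first inclusion expresses stability under the $\alpha_{jl}$, and the second under the $\alpha_{lj}$. In particular $P\subseteq Q$. Regard $Q/P$ as a module supported at the node $j$. Then
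\[
\Phi_U=m_0\,F_{Q/P},\qquad m_0=mv^{e^0},
\]
where $e^0$ is the dimension vector of the submodule given by $X=P$.

Proposition~\ref{prop-exact} gives exact sequences
\begin{equation}\label{eq-four}
0\to E_{j,s}\to Q_s\to\tU_{j,s}\to P_{s-2d_j}\to0 .
\end{equation}
Hence $\dim Q_s\le\dim E_{j,s}+\dim\tU_{j,s}$. This bound does not depend on $U$ and is zero for almost all $s$, which proves the finiteness claim.

The exponent of $Y_{j,s-d_j}$ in $m$ is $\dim E_{j,s}$. By \eqref{eq-v}, its exponent in $m_0$ is therefore
\[
\dim E_{j,s}+\dim\tU_{j,s}-\dim P_{s-2d_j}-\dim P_s ,
\]
and by \eqref{eq-four} this equals $\dim Q_s/P_s$. The graded Jordan decomposition of $\eps$ gives $Q/P\cong\bigoplus_\nu E^{(j)}_{k_\nu,r_\nu}$. We have just shown that $m_0=m_1\prod_\nu m^{(j)}_{k_\nu,r_\nu}$, where $m_1$ involves no variable of the node $j$. By (E2), \eqref{eq-string} and Lemma~\ref{lem-string},
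\[
\Phi_U=m_1\prod_\nu\sigma^{(j)}_{k_\nu,r_\nu}\in\RR_j .\qedhere
\]
\end{proof}

\begin{Prop}\label{prop-full}
We have $\chi_q(L(m))=mF_K$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem-K}(b), and Lemma~\ref{lem-trunc} with $\Omega=W^{\le r-d_i}$, the only dominant term of $mF_K$ is $m$. The same holds for $\chi_q(L(m))$ by Lemma~\ref{lem-special}. The difference is admissible by (Q1) and Proposition~\ref{prop-adm}, so it vanishes by Lemma~\ref{lem-dom}.
\end{proof}

\subsubsection{Generic kernels}

Suppose now that $o\in V^-$. A path as in Lemma~\ref{lem-path}(ii) vanishes in $A$ unless $s+(2\kappa+1)d_j\le0$. This bounds both $\kappa$ and $p$. As $o$ is arbitrary, all the spaces $1_uA1_{u'}$ are finite-dimensional. Therefore
\[
\Hom_A(I_u,I_{u'})=((I_u)_{u'})^*=1_uA1_{u'} .
\]
The homomorphism $f_c$ attached to $c\in1_uA1_{u'}$ is given by $f_c(x)(\pi)=x(c\pi)$. Its kernel consists of the forms vanishing on $cA$.

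Take $u=o$ and $u'=(i,r-2kd_i)$, and let $K^-$ be the kernel of $f_{\eps^k}$. It consists of the elements of $K$ which vanish on every path meeting $V\setminus V^-$. By \eqref{eq-lambda}, it is the largest submodule of $K$ supported on $V^-$. It is finite-dimensional by Lemma~\ref{lem-K}(a). Truncating Proposition~\ref{prop-full} gives
\[
\chi_q^-(L(m))=mF_{K^-}.
\]

It remains to see that $K^-$ is the generic kernel. Lemma~\ref{lem-K}(a) gives $K_{u'}=0$, so the linear map
\[
1_{u'}A1_{u'}\longrightarrow1_oA1_{u'},\qquad g\mapsto\eps^kg,
\]
is surjective, and hence open. The units of the finite-dimensional algebra $1_{u'}A1_{u'}$ form a nonempty open set, so their image is open and dense. For every $c$ in this image we have $cA=1_o\eps^kA$, and the kernel of $f_c$ is $K^-$. Theorem~\ref{thm-geom} is proved.\qed

\section{The algorithm}\label{s-alg}

\subsection{Statement}

Recall $\Sigma$, $\mu_\cS$ and $k_{i,r}$ from \S\ref{ss-cluster}. Let $y^{(p)}_{i,r}$ be the variable of the seed $\mu_\cS^p(\Sigma)$ at the vertex $(i,r)\in W^-$.

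\begin{Thm}[{\cite[Theorem 3.1]{HL}}]\label{thm-alg}
\begin{itemize}
\item[(a)] The seed $\mu_\cS(\Sigma)$ has quiver $G^-$.
\item[(b)] For all $p\ge0$ we have $y^{(p)}_{i,r}=\chi_q^-\big(W^{(i)}_{k_{i,r},\ r-2tp}\big)$. If $p\ge h^\vee/2$, this is the complete $q$-character $\chi_q\big(W^{(i)}_{k_{i,r},\ r-2tp}\big)$.
\end{itemize}
\end{Thm}

\begin{remark}
The proof shows that the mutations down one column change any given variable, and the arrows between any two given vertices, only finitely many times. So the infinite sequence $\mu_\cS$ is well defined.
\end{remark}

\subsection{Proof of the theorem}

We show that mutating down a column amounts to removing one vertex from a cut. Let $\Omega$ be a cut, let $(i,N)$ be a vertex of maximal level in $\Omega$, and put
\[
w_a=(i,N-2(a-1)d_i)\quad(a\in\Z),\qquad\Omega'=\Omega\setminus\{w_1\}.
\]
Then $\Omega'$ is again a cut. Call $y=(j,s)\in\Omega$ a \emph{neighbour} if an oblique arrow of $G$ joins it to some $w_a$. By \eqref{eq-G}, the arrows of $G$ between $y$ and the node $i$ are
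\[
(i,s+2d_i-d_{ij})\to y\to(i,s-2d_j+d_{ij}).
\]
The levels of the two ends differ by $2d_i|c_{ij}|$, and the first is less than $N+2d_i$. So these arrows are
\[
w_{a(y)}\to y\to w_{b(y)},\qquad\text{with }1\le a(y)<b(y).
\]
Let $\NN_k$ be the finite set of neighbours $y$ such that $a(y)\le k<b(y)$.

\subsubsection{$T$-systems}

Write $z_w=z_w^\Omega$ and $z'_w=z_w^{\Omega'}$, and put $T_w=\chi_q(L(z_w))$ and $T'_w=\chi_q(L(z'_w))$. Note that $T'_{w_1}=1$, and that $T'_w=T_w$ outside the column of $w_1$.

For $w\in\Omega$ we have $z_w=m^{(j)}_{k,r}$ for some $k$, where $\psi(j,r)$ is the lowest vertex outside $\Omega$ in the column of $w$. We also have $z'_{w_{k+1}}=m^{(i)}_{k,N-d_i}$. Put $v_a=v_{\psi^{-1}(w_a)}$. Then Proposition~\ref{prop-full}, with parts (b) and (c) of Lemma~\ref{lem-K} respectively, gives
\begin{equation}\label{eq-cut}
T_w|_\Omega=z_w,\qquad T'_{w_{k+1}}|_\Omega=z'_{w_{k+1}}\,(1+v_1+v_1v_2+\cdots+v_1\cdots v_k).
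\end{equation}
The next statement is the $T$-system of \cite{KNS,N2,H}, written in terms of the quiver.

\begin{Prop}\label{prop-T}
For $k\ge1$ we have
\[
T_{w_k}\,T'_{w_{k+1}}=T_{w_{k+1}}\,T'_{w_k}+\prod_{y\in\NN_k}T_y .
\]
\end{Prop}

\begin{proof}
Let $w_a=(i,s)$ with $a\ge1$, and let $j\sim i$. By \eqref{eq-v}, the variables of the node $j$ in $v_a$ have levels running from $s-2d_i+d_{ij}$ to $s-d_{ij}<N$, in steps of $2d_j$. Their product is $z_{j,\,s-2d_i+d_{ij}}/z_{j,\,s+2d_j-d_{ij}}$. Comparing with \eqref{eq-G}, we get
\[
v_a=Y_{w_a}^{-1}Y_{w_{a+1}}^{-1}\prod_{a(y)=a}z_y\prod_{b(y)=a}z_y^{-1}.
\]
Put $m=z_{w_k}z'_{w_{k+1}}=z_{w_{k+1}}z'_{w_k}$. Multiplying over $1\le a\le k$ gives
\begin{equation}\label{eq-tele}
m\,v_1\cdots v_k=\prod_{y\in\NN_k}z_y .
\end{equation}
So the difference $D$ between the two sides of the proposition lies in $m\,\Z[v_u]$, and it is admissible by (Q1). By \eqref{eq-cut} and \eqref{eq-tele} we have $D|_\Omega=0$. Hence $D$ has no dominant monomial, and $D=0$ by Lemma~\ref{lem-dom}.
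\end{proof}

\subsubsection{Mutation of a column}

For a cut $\Omega\subseteq W^-$, let $\Sigma(\Omega)$ be the full subquiver of $G$ on $\Omega$, with the nonzero element $\chi_q^-(L(z_w^\Omega))$ placed at each vertex $w$. By \eqref{eq-cut}, $\Sigma(W^-)=\Sigma$.

\begin{Prop}\label{prop-col}
If one mutates $\Sigma(\Omega)$ at $w_1,w_2,w_3,\dots$, and then renames each $w_k$ as $w_{k+1}$, one obtains $\Sigma(\Omega')$.
\end{Prop}

\begin{proof}
We claim that just before the mutation at $w_k$ the quiver differs from the initial one only as follows, any arrow at $w_0$ being omitted. The vertical arrow $w_k\to w_{k-1}$ is reversed. A neighbour $y$, with $a=a(y)$ and $b=b(y)$, is joined to the column by
\[
\begin{array}{ll}
w_a\to y\to w_b&\text{if }k\le a,\\[1mm]
w_{a-1}\to y\to w_{k-1}\quad\text{and}\quad w_k\to y\to w_b\qquad&\text{if }a<k<b,\\[1mm]
w_{a-1}\to y\to w_{b-1}&\text{if }b\le k.
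\end{array}
\]
This holds for $k=1$. Assume it for $k$. The arrows into $w_k$ come from $w_{k-1}$ and $w_{k+1}$, and the arrows out of $w_k$ go to the vertices of $\NN_k$. The mutation reverses them, and adds $w_{k-1}\to y$ and $w_{k+1}\to y$ for each $y\in\NN_k$. The first new arrow cancels $y\to w_{k-1}$ unless $k=a$. The second cancels $y\to w_b$ exactly when $k+1=b$. This is the claim for $k+1$.

In the limit all vertical arrows point upwards, and each neighbour has arrows $w_{a-1}\to y\to w_{b-1}$. After renaming, this is the full subquiver of $G$ on $\Omega'$.

Finally, by induction on $k$, the new variable at $w_k$ is $T'_{w_{k+1}}|_{W^-}$. Indeed, given the arrows at $w_k$ just described, the exchange relation is the truncation to $W^-$ of Proposition~\ref{prop-T}.
\end{proof}

\subsubsection{End of the proof}

Apply Proposition~\ref{prop-col} in turn to the $tn$ vertices listed in the definition of $\cS$. Each has maximal level in the cut that remains when its turn comes. A column of the node $i$ is treated $t/d_i$ times, so its vertex $(i,r)$ is finally renamed $(i,r-2t)$. Thus $\mu_\cS(\Sigma)$ is $\Sigma(W^{\le-2t})$, up to this translation of the labels. The translation is an automorphism of $G$, which proves (a).

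Repeating the argument identifies $\mu_\cS^p(\Sigma)$ with $\Sigma(W^{\le-2tp})$. This gives the formula for $y^{(p)}_{i,r}$. The module $W^{(i)}_{k_{i,r},\,r-2tp}$ is a subquotient of a tensor product of modules $L(Y_{i,s})$ with $s\le-2tp$. By (Q4), its $q$-character involves only variables of level at most $th^\vee-2tp$. For $p\ge h^\vee/2$ the truncation therefore removes nothing, and (b) follows.\qed

\end{document}
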